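\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,natbib}

\title{Categoricity of Random Analytic Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\hull}[1]{\lceil #1\rceil}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
Zilber conjectured that the complex exponential field is the structure of size continuum in a certain quasiminimal pregeometry class. We prove the corresponding statement, including both its transcendence part and its closedness part, for the complex field equipped with the zero set of the Gaussian entire function in any number of variables. Almost surely this structure is quasiminimal and $\omega$-stable, and its isomorphism type does not depend on the sample. In particular, the zero sets of two independent samples are almost surely conjugate under a field automorphism of $\C$.
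\end{abstract}

\section{Introduction}

A quasiminimal pregeometry class contains, up to isomorphism, at most one structure of each uncountable cardinality. This theorem is due to \cite{zilber}, \cite{kirby} and \cite{bhhkk}, and \cite{haykazyan} found a direct proof. It was designed to identify structures from complex analysis as the canonical models of simple axioms. The guiding example is the conjecture of \cite{zilberps} on complex exponentiation. To apply the theorem to an analytic structure one needs a transcendence property, like Schanuel's conjecture, which forbids solutions of overdetermined systems. One also needs a closedness property, which provides solutions of the other systems.

For the exponential function both properties are open, and we do not settle either. Quasiminimality would follow from closedness alone \citep{bk}, and it is known for the complex powers \citep{gk}. Analytic structures for which both properties have been established are scarce. The closest precedents for our work are the Liouville functions of \cite{wilkie}. These satisfy the axioms for a generic function of \cite{zilbergen}, by \cite{koiran}, and \cite{dmitrieva} obtained quasiminimality and uniqueness for entire generic functions. A Liouville function is constructed to be so close to polynomials that solutions of algebraic systems survive in the limit. At the other extreme, \cite{dembner} has constructed an entire function whose graph makes the complex field fail to be quasiminimal. It is thus natural to ask which behaviour is typical.

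We answer this for the standard model of a random analytic hypersurface. Fix $k\ge1$, let the $\xi_\alpha$ be independent standard complex Gaussian variables, and put
\[
F(x)=\sum_{\alpha\in\mathbb N^k}\xi_\alpha\frac{x^\alpha}{\sqrt{\alpha!}},
\qquad H_F=\{x\in\C^k:F(x)=0\}.
\]
The law of $H_F$ is invariant under translations and unitary maps; see \cite{hkpv} for background. We show that $(\C,+,\cdot,H_F)$ almost surely has both properties, with no constants added to the language. It follows that a single isomorphism type, of cardinality continuum, has probability one (Theorem \ref{main}). For $k=2$ the axioms are in essence those that \cite{chkp} found for the limit of generic plane curves of growing degree.

Most of the work goes into closedness, which concerns systems $F(x_1)=\dots=F(x_n)=0$ with $(x_1,\dots,x_n)$ on an algebraic variety. There are three difficulties. One sample must serve for uncountably many varieties, including those whose coefficients depend on $F$. The points $x_i$ may move at very different speeds. They may also approach each other at infinity, so that the equations become nearly dependent. We work over a non-archimedean field that records polynomial orders of growth. A combinatorial descent isolates a block of points that move almost linearly at unit speed. The equations at colliding points are replaced by differential conditions, and these are met somewhere along an arithmetic progression. The remaining equations then form a smaller system of the same kind.

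Section \ref{background} introduces the axioms and the valued field. Section \ref{properties} contains all the probability. Closedness is proved in Section \ref{closedness} and categoricity in Section \ref{categoricity}, after which we comment on what remains open.

\section{Background}
\label{background}

A {\em partial embedding} is a partial map preserving quantifier-free formulas. We use the formulation of quasiminimal classes in \cite{haykazyan}.

\begin{definition}
Let $\mathcal C$ be a class of structures, each carrying a pregeometry $\cl$, which is closed under isomorphism. It is a {\em quasiminimal pregeometry class} if the following hold for all $E,E'\in\mathcal C$.
\begin{itemize}
\item[(Q1)] The empty map is a partial embedding from $E$ to $E'$.
\item[(Q2)] Finite sets have countable closures. Closed subsets, with the induced pregeometry, belong to $\mathcal C$. Partial embeddings preserve the relation $y\in\cl(X)$ and its negation.
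\item[(Q3)] Let $g:G\to G'$ be an isomorphism between subsets of $E$ and $E'$ that are countable and closed, or empty. If $y\notin\cl(G)$ and $y'\notin\cl(G')$, then $g\cup\{(y,y')\}$ is a partial embedding.
\item[(Q4)] For such $g$, a finite tuple $a$ and $y\in\cl(Ga)$, every partial embedding with domain $Ga$ that extends $g$ can be extended to $y$.
\end{itemize}
\end{definition}

\begin{theorem}[\citealp{zilber,bhhkk,haykazyan}]
\label{cat}
Let $E,E'$ be uncountable members of a quasiminimal pregeometry class. Every bijection from a basis of $E$ to a basis of $E'$ extends to an isomorphism. Every subset of $E$ definable with parameters in $\mathcal L_{\omega_1,\omega}$ is countable or cocountable.
\end{theorem}

Our structures are pairs $(E,H)$, where $E$ is an algebraically closed field of characteristic zero and $H\subseteq E^k$. We write points of $(E^k)^n$ as $x=(x_1,\dots,x_n)$, and put $x_I=(x_i)_{i\in I}$.

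\begin{definition}
An irreducible variety $V\subseteq(E^k)^n$ is {\em free} if no equation $x_i=x_j$ with $i\ne j$ holds identically on $V$. It is {\em broad} if $\dim x_I(V)\ge|I|$ for all $I\subseteq\{1,\dots,n\}$. We consider two axioms.
\begin{itemize}
\item[(S)] If $x_1,\dots,x_n\in H$ are distinct, then $\td\Q(x_1,\dots,x_n)\ge n$.
\item[(EC)] If $V\subseteq(E^k)^n$ is free, broad and of dimension $n$, then $V\cap H^n$ is Zariski dense in $V$.
\end{itemize}
\end{definition}

For free $V$, we let $V^\circ$ denote a nonempty Zariski open subset on which the $x_i$ are distinct and such that, for every $I$, the fibres of $x_I|_V$ meeting $V^\circ$ have dimension $\dim V-\dim x_I(V)$.

Assume (S). By a subfield of $E$ we always mean an algebraically closed one, and isomorphisms of subfields are required to respect $H$. Put $H(A)=H\cap A^k$. For subfields $A\subseteq B$ with $\td(B/A)$ finite, put
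\[
\delta(B/A)=\td(B/A)-|H(B)\setminus H(A)|.
\]
Call $A$ {\em strong} if $\delta(B/A)\ge0$ for all such $B$. By (S), the field $\overline\Q$ is strong and $H(\overline\Q)$ is empty. The following is the usual predimension calculus of \cite{hrushovski}.

\begin{proposition}
\label{predim}
\leavevmode
\begin{itemize}
\item[(a)] Each $X\subseteq E$ lies in a least strong subfield $\hull X$. It is the union of the hulls of the finite subsets of $X$, and it can be computed in any strong subfield containing $X$. If $A$ is strong and $X$ is finite, then $H(\hull{AX})\setminus H(A)$ is finite, and $\hull{AX}$ is generated by $A$, $X$ and these points.
\item[(b)] The formula $\dim X=\delta(\hull X/\overline\Q)$, for finite $X$, defines a pregeometry $\cl$. If $A$ is strong, then $\cl(A)$ is the union of the $B$ with $\delta(B/A)=0$. These $B$ are strong, and so are all closed sets.
\item[(c)] If $A$ is strong and $y\notin\cl(A)$, then $\overline{A(y)}$ is strong and has no new points of $H$.
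\end{itemize}
\end{proposition}

\begin{proof}
The function $\delta$ is additive in towers and submodular: $\delta(BC/C)\le\delta(B/B\cap C)$. For strong $A$ and finite $X$, choose $B\supseteq A\cup X$ minimising first $\delta(B/A)$ and then $\td(B/A)$. It is strong by additivity and has the stated generators by minimality. By submodularity it lies in every strong field containing $A\cup X$. As directed unions of strong fields are strong, (a) follows.

The function $\dim$ is monotone, submodular and increases by at most one on adding an element, so it defines a pregeometry. For strong $A$, we have $y\in\cl(A)$ exactly when $y\in B_0$ and $\delta(B_0/A_0)=0$ for some $B_0$ and some strong $A_0\subseteq A$ of finite transcendence degree. In that case $\delta(B_0A/A)\le\delta(B_0/B_0\cap A)\le0$. Conversely, suppose $y\in B$ and $\delta(B/A)=0$. Then we can take any such $A_0$ over which the locus of $y$ and the new points of $B$ is defined. This gives (b). In (c), every $B\ni y$ has $\delta(B/A)\ge1$, which implies both assertions.
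\end{proof}

We also need Robinson's field of asymptotic numbers \citep{lr}. Fix a nonprincipal ultrafilter on the integers $N\ge2$, and say ``for most $N$'' for membership in it. For a complex sequence $a=(a_N)$ let $\|a\|$ be the ultralimit of $|a_N|^{1/\log N}$, so that $\|(N^t)\|=e^t$. A sequence is {\em moderate} if $\|a\|<\infty$. The moderate sequences modulo those of norm zero form a complete non-archimedean field $K$. Every positive real is a norm, and nonzero complex constants have norm one. We write $\OO$ for the valuation ring, $\kappa$ for the residue field, which has characteristic zero, and a bar for reduction. A sequence and its class are denoted by the same letter.

We use the maximum norm $\|\cdot\|$ on $K^n$ and the Euclidean norm $|\cdot|$ on $\C^n$. An {\em analytic function} on the closed polydisc $B=B(p,\rho)\subseteq K^n$ is a series $g=\sum c_\beta(y-p)^\beta$ with $\|c_\beta\|\rho^{|\beta|}\to0$. Its norm is $\|g\|_B=\max\|c_\beta\|\rho^{|\beta|}$.

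\begin{proposition}
\label{analysis}
\leavevmode
\begin{itemize}
\item[(a)] If $B'=B(p',\rho')\subseteq B=B(p,\rho)$ and $g$ is analytic on $B$, then $\|g-g(p')\|_{B'}\le(\rho'/\rho)\|g\|_B$. Given finitely many $g$, we can choose $p'$ with $\|g(p')\|=\|g\|_B$ for each of them.
\item[(b)] Let $G(u,v)=Mu+h(v)+R(u,v)$ be analytic on $B(0,\theta)\times B'$, where $M\in\GL_m(\OO)$, $\|h\|\le\theta$ and $\|R\|<\theta$. Then there is an analytic $\psi:B'\to B(0,\theta)$ with $G(\psi(v),v)=0$. Moreover $\partial G/\partial u\in\GL_m(\OO)$ everywhere.
\item[(c)] Let $\phi_N$ be holomorphic and bounded by $N^C$ on the complex polydisc of radius $r_N$ about $p_N$, where $p$ and $r$ are moderate. The classes of the Taylor coefficients define an analytic function on every $B(p,\rho)$ with $\rho<\|r\|$. Its value and derivatives at $y$ are the classes of those of $\phi_N$ at $y_N$.
\end{itemize}
\end{proposition}

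\begin{proof}
For the inequality in (a), expand about $p'$. To choose $p'$, rescale the polydisc and the nonzero functions to norm one, and avoid the zeros of their reductions. In (b), the map $\psi\mapsto-M^{-1}(h+R(\psi,\cdot))$ is a contraction, and $\|\partial R/\partial u\|<1$. For (c), apply Cauchy's estimates to the coefficients and to the tails of the Taylor series.
\end{proof}

\section{Properties of the Gaussian Entire Function}
\label{properties}

The transcendence axiom comes from a dimension count.

\begin{proposition}
\label{schanuel}
Almost surely $(\C,H_F)$ satisfies (S).
\end{proposition}

\begin{proof}
The $n$-tuples of distinct points with transcendence degree less than $n$ lie on countably many complex manifolds $W$ of dimension less than $n$, each consisting of tuples of distinct points. Fix $W$. Write $F=P+F_0$, where $P$ is the part of degree less than $n$, and condition on $F_0$. The space $\mathcal P$ of polynomials of degree less than $n$ interpolates arbitrary values at $n$ distinct points. Hence
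\[
\{(x,P)\in W\times\mathcal P:P(x_i)=-F_0(x_i)\text{ for all }i\}
\]
is a manifold of dimension less than $\dim\mathcal P$. Its projection to $\mathcal P$ is null, while the random polynomial $P$ has a density.
\end{proof}

Write $\langle u,v\rangle=\sum u_i\bar v_i$ for the Hermitian product. For an entire function $f$ and $a\in\C^k$ put
\[
f_a(u)=e^{-\langle u,a\rangle-|a|^2/2}f(a+u).
\]
Then
\begin{equation}
\label{shift}
|f_a(u)|\,e^{-|u|^2/2}=|f(a+u)|\,e^{-|a+u|^2/2}.
\end{equation}
So $f\mapsto f_a$ is unitary on the Fock space $\mathcal F$ of entire functions with squared norm $\pi^{-k}\int|f|^2e^{-|x|^2}$. The monomials $x^\alpha/\sqrt{\alpha!}$ are an orthonormal basis of $\mathcal F$. Both $F$ and $F_a$ have covariance $e^{\langle u,v\rangle}$, so they have the same law.

\begin{proposition}
\label{growth}
Almost surely there is $C$ such that $|F_a|\le C\log(2+|a|)$ on the unit polydisc, for every $a\in\C^k$.
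\end{proposition}

\begin{proof}
The supremum of $|F|$ on the unit polydisc is at most $\sum|\xi_\alpha|/\sqrt{\alpha!}$, which has a finite exponential moment. The Borel--Cantelli lemma gives the bound for $a\in\Z[i]^k$, and (\ref{shift}) extends it to all $a$.
\end{proof}

Fix $m,\ell\ge1$, and put $\mu=m\binom{\ell+k}{k}$ and $\lambda=m(\ell+1)$. Let $X(a_1,\dots,a_m)\in\C^\mu$ list the Taylor coefficients of degree at most $\ell$ of $F_{a_1},\dots,F_{a_m}$. In the next two propositions, positive constants $c,C$ depend only on $k,m,\ell$.

\begin{proposition}
\label{covariance}
If $0<d\le1$ and $|a_i-a_j|\ge d$ for $i\ne j$, then the covariance matrix $\Sigma$ of $X(a_1,\dots,a_m)$ satisfies $cd^{2\lambda}\le\Sigma\le C$. The covariance of two coefficients of degree at most $\ell$, one of $F_a$ and one of $F_b$, has modulus at most $Ce^{-|a-b|^2/4}$.
\end{proposition}

\begin{proof}
Each coefficient has variance at most one, which gives the upper bound. We have $\Sigma=JJ^*$, where $J:\mathcal F\to\C^\mu$ takes the listed coefficients. So for the lower bound it suffices to find a right inverse of $J$ of norm at most $Cd^{-\lambda}$. Fix $j$ and put
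\[
\Pi(u)=\prod_{i\ne j}\left(1-\frac{\langle u,a_i-a_j\rangle}{|a_i-a_j|^2}\right)^{\ell+1}.
\]
Given a polynomial $w$ of degree at most $\ell$, let $Q$ be the truncation of $w/\Pi$ in degree $\ell$, and define $f$ by $f_{a_j}=Q\Pi$. Then $Jf$ is $w$ in the $j$th place and zero in the others. The polynomial $Q\Pi$ has degree less than $\lambda$ and coefficients at most $Cd^{-\lambda}|w|$. Summing over $j$ gives the right inverse.

Finally,
\[
\bigl|\mathbb E\,F_a(u)\overline{F_b(v)}\bigr|=\exp\tfrac12\bigl(|u|^2+|v|^2-|a+u-b-v|^2\bigr),
\]
and Cauchy's estimates give the last assertion.
\end{proof}

Next we show that prescribed Taylor coefficients occur approximately along all long progressions. Obtaining a local picture from many distant trials is a familiar device, as in the barrier method of \cite{ns}. Here it has to work for polynomially many requests at once.

Fix also $q\ge2$. Put $\gamma=1/(4q\mu)$, $T=\lceil N^{1/q}\rceil$ and
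\[
\Lambda_N=\{z\in N^{-q}\Z[i]:|z|\le N^q\}.
\]

\begin{definition}
A {\em test of level $N$} consists of $a_j,b_j\in\Lambda_N^k$ for $1\le j\le m$ and $w\in\Lambda_N^\mu$, with the following property. Put $a_{jt}=a_j+tb_j$ for $t=1,\dots,T$. For some $d\in[1/N,1]$ we have
\[
|w|\le d^\lambda,\qquad|a_{it}-a_{jt}|\ge d\ \ (i\ne j),\qquad|a_{it}-a_{jt'}|\ge N^{1/q}\ \ (t\ne t').
\]
The test is {\em passed} if $X_t=X(a_{1t},\dots,a_{mt})$ satisfies $|X_t-w|\le N^{-\gamma}$ for some $t$.
\end{definition}

\begin{proposition}
\label{tests}
Almost surely, for all $m,\ell,q$, every test of sufficiently large level is passed.
\end{proposition}

\begin{proof}
Fix $m,\ell,q$ and a test. Let $\Sigma$ be the covariance of $(X_1,\dots,X_T)$, and let $\Sigma_0$ be its block diagonal part. By Proposition \ref{covariance}, $\Sigma_0\ge cN^{-2\lambda}$, and $\Sigma-\Sigma_0$ has operator norm at most $CT\exp(-N^{2/q}/4)$. So for large $N$, uniformly in the test,
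\[
(1-\eta)\Sigma_0\le\Sigma\le(1+\eta)\Sigma_0,\qquad\eta=1/(\mu T).
\]
Let $(Y_1,\dots,Y_T)$ be centred complex Gaussian with covariance $(1+\eta)\Sigma_0$. The $Y_t$ are independent. The density of $(X_t)$ is at most $\bigl(\frac{1+\eta}{1-\eta}\bigr)^{\mu T}\le9$ times the density of $(Y_t)$.

Let $S$ be the covariance of $Y_t$. Translating the density and using the symmetry $Y_t\mapsto-Y_t$ gives
\[
\mathbb P(|Y_t-w|\le N^{-\gamma})\ge e^{-w^*S^{-1}w}\,\mathbb P(|Y_t|\le N^{-\gamma})\ge cN^{-2\mu\gamma}=cN^{-1/(2q)}.
\]
Here we used $|w|\le d^\lambda$ and $cd^{2\lambda}\le S\le C$. The test therefore fails with probability at most $9\exp(-cN^{1/(2q)})$. The number of tests of level $N$ is bounded by a polynomial in $N$, so the Borel--Cantelli lemma applies.
\end{proof}

From now on $F$ is a fixed entire function satisfying the conclusions of Propositions \ref{schanuel}, \ref{growth} and \ref{tests}. Let $z=(z_N)$ be a moderate sequence in $\C^k$. By Propositions \ref{growth} and \ref{analysis}(c), the functions $F_{z_N}$ define a series $F_z\in\OO[[u]]$, convergent for $\|u\|<1$.

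\begin{corollary}
\label{universal}
Let $a_j,b_j\in K^k$ with $\|b_j\|=1$ for $1\le j\le m$, and let $r>1$. Suppose that for $i\ne j$ the distance $\|(a_i+sb_i)-(a_j+sb_j)\|$ has a constant value $d_{ij}\ge1$ for $\|s\|\le r$. Let $P_1,\dots,P_m\in\kappa[u]$ and $\ell\ge1$. Then there are $s\in K$ with $\|s\|\le r$, an element $c\in\kappa^\times$, and moderate sequences $z_j$ such that $\|z_j-a_j-sb_j\|<1$ and $\overline{F_{z_j}}$ agrees with $cP_j$ up to degree $\ell$.
\end{corollary}

\begin{proof}
Decrease $r$ so that each $d_{ij}$ is either $1$ or greater than $r$. Choose $q\ge2$ with $e^{3/q}\le r$ and $e^q>\max\|a_j\|$, and put $\sigma=(N^{2/q})$. For most $N$ we can round representatives of $a_j$ and $\sigma b_j$ to nearest points of $\Lambda_N^k$. Let $a_{jt}$ be the resulting progressions.

For every sequence $t=(t_N)$ with $t_N\in\{1,\dots,T\}$ we have $\|\sigma t\|\le r$ and
\[
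\|a_{jt}-a_j-\sigma tb_j\|\le e^{1/q-q}<1.
\]
Hence $\|a_{it}-a_{jt}\|=d_{ij}$ for $i\ne j$. If $t_N\ne t'_N$, then $\|\sigma(t-t')\|$ lies in $[e^{2/q},r]$ and so differs from every $d_{ij}$. Therefore $\|a_{it}-a_{jt'}\|\ge e^{2/q}$ for all $i,j$.

Apply these estimates to the indices that minimise the distances at level $N$. For most $N$, all distances with $t\ne t'$ are then at least $N^{1/q}$. Also, if $d_N$ is the minimum of $1$ and all $|a_{it}-a_{jt}|$ with $i\ne j$, then $\|d\|=1$.

Let $w^0\in\OO^\mu$ lift the coefficients of the $P_j$ up to degree $\ell$. The sequence $c_N=d_N^\lambda/(2+2|w^0_N|)$ has norm one. Round $c_Nw^0_N$ to $w_N\in\Lambda_N^\mu$. For most $N$ this gives a test, which is passed at some $t_N$. Take $s=\sigma t$, $z_j=a_{jt}$, and let $c$ be the reduction of $(c_N)$.
\end{proof}

\section{The Closedness Theorem}
\label{closedness}

Solving some of the equations takes us out of the class of algebraic varieties. We therefore run the induction on analytic families over $K$.

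\begin{definition}
A {\em system of size $n$} consists of a closed polydisc $B\subseteq K^n$ of radius greater than $1$, analytic maps $x_1,\dots,x_n:B\to K^k$ and a function $\tau:\{1,\dots,n\}\to\{1,\dots,k\}$, such that for every $y\in B$
\begin{itemize}
\item the coordinate $x_{i,\tau(i)}(y)$ equals $y_i$;
\item the points $x_1(y),\dots,x_n(y)$ are distinct.
\end{itemize}
A point $y\in B$ is a {\em regular solution} if there are moderate sequences $z_i$ with $\|x_i(y)-z_i\|<1$ such that the $n$ functions $F_{z_i}(x_i-z_i)$ vanish at $y$ and have independent differentials there.

A nonempty set $I$ of indices is a {\em block} if, for every $i\in I$, we have $\|\partial x_i/\partial y_j\|_B\le1$ when $j\in I$ and $\|\partial x_i/\partial y_j\|_B<1$ when $j\notin I$.
\end{definition}

A {\em refinement} of a system is a system with maps $x_i\circ\psi$, where $\psi:B'\to B$ is analytic with nowhere vanishing Jacobian. The function $\tau$ is allowed to change. A regular solution of a refinement gives one of the original system.

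\begin{proposition}
\label{descent}
Every system of positive size has a refinement with a block.
\end{proposition}

\begin{proof}
By Proposition \ref{analysis}(a), shrink to a polydisc $B=B(p,\rho)$ with $\rho>1$ on which every nonzero function $g=\partial x_{i,t}/\partial y_j$ satisfies $\|g-g(p)\|_B<\|g(p)\|$. Put $A_i=\max_j\|\partial x_i/\partial y_j\|_B\ge1$, and draw an edge $i\to j$ when $j$ attains this maximum. Loops are allowed. Let $I$ be a minimal nonempty set of indices with no edge leaving it. Every vertex has an outgoing edge, so every vertex of $I$ lies on a cycle. If $A_i=1$ for all $i\in I$, then $I$ is a block.

Otherwise take $i_0\in I$ with $A_{i_0}>1$ and a shortest cycle
\[
i_0\to i_1\to\dots\to i_l=i_0
\]
through it. For $0\le r<l$ choose $\tau'(i_r)$ so that $\partial x_{i_r,\tau'(i_r)}/\partial y_{i_{r+1}}$ has norm $A_{i_r}$, and choose $\alpha_{i_r}\in K$ of that norm. Off the cycle put $\tau'(i)=\tau(i)$ and $\alpha_i=1$. Let $y'_i=x_{i,\tau'(i)}$, and let $M$ be the Jacobian matrix of $(y'_i/\alpha_i)_i$ at $p$. Its entries lie in $\OO$.

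We claim that $\overline M$ is invertible. Its determinant equals its principal minor on the cycle. A nonzero term of this minor comes from a permutation $\pi$ for which every $i\to\pi(i)$ is an edge. Since the cycle is shortest, the $\pi$-orbit of $i_0$ has length $l$. For the same reason there is no edge $i_r\to i_{r'}$ with $r+1<r'\le l$. This forces $\pi(i_r)=i_{r+1}$ successively for all $r$. So the minor has exactly one nonzero term, and the claim follows.

Nonzero integers have norm one, so our choice of $B$ gives
\[
\bigl((y'_i(y)-y'_i(p))/\alpha_i\bigr)_i=M(y-p)+R(y),\qquad\|R\|_B<\rho.
\]
As $\|\alpha_i\|\ge1$, Proposition \ref{analysis}(b) provides an analytic $\psi:B(y'(p),\rho)\to B$ with $y'(\psi(v))=v$. This is a refinement with function $\tau'$. The Jacobian of $\psi$ has norm $\prod\|\alpha_i\|^{-1}<1$ everywhere.

Repeat the procedure as long as it finds no block. If the same $\tau$ occurred twice, the composite of the intervening maps would be the identity in coordinates, although its Jacobian has norm less than one. So the procedure stops after at most $k^n$ rounds.
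\end{proof}

The next statement is what allows colliding points to be handled together.

\begin{proposition}
\label{jets}
Let $D_1,\dots,D_m\in\kappa[\partial_1,\dots,\partial_k]$ be linearly independent, and let $U\subseteq\kappa^k$ be a subspace of dimension $m$. There is a polynomial $P$ such that $D_1P,\dots,D_mP$ vanish at $0$ and their differentials at $0$ are independent on $U$.
\end{proposition}

\begin{proof}
Choose $\theta_0,\dots,\theta_m\in\kappa^k$ so that all maximal minors of the $m\times(m+1)$ matrix $(D_r(\theta_j))$ are nonzero, and so that the linear forms $\theta_j-\theta_0$, for $j\ge1$, are independent on $U$. Each requirement is a nonempty Zariski open condition. The kernel of the matrix is spanned by a vector $(c_j)$ with no zero entry.

Put $P(u)=\sum_jc_j\exp(\theta_j\cdot u)\in\kappa[[u]]$. Then $D_rP(0)=0$ for all $r$. If $v\in U$ is annihilated by all the differentials, then $(c_j\,\theta_j\cdot v)_j$ is also in the kernel. So the numbers $\theta_j\cdot v$ are all equal, and $v=0$. Now truncate $P$ in a degree exceeding the orders of the $D_r$.
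\end{proof}

\begin{proposition}
\label{solve}
Every system has a regular solution.
\end{proposition}

\begin{proof}
We use induction on the size, the empty system being trivial. By Proposition \ref{descent} we may assume that there is a block $I$. Let $J$ be its complement. The set $I$ remains a block when $B$ shrinks, and we always keep the radius above $1$.

\medskip\noindent{\em Clusters.} Shrink $B$ so that each distance $\|x_i(y)-x_j(y)\|$ is independent of $y$. Partition $I$ into {\em clusters}, putting $i$ and $j$ together when this distance is less than $1$. For each cluster $C$ let $x_C$ be one of the maps $x_i$ with $i\in C$.

Consider a cluster $C$ of size $m$. For $\alpha\in\mathbb N^k$ put
\[
v_\alpha(y)=\bigl((x_i(y)-x_C(y))^\alpha\bigr)_{i\in C}\in K^m.
\]
The norms $\|v_\alpha\|_B$ are at most one and tend to zero. These vectors span $K^m$ at every $y$, since the $x_i(y)$ are distinct. So we can choose $\alpha_1,\dots,\alpha_m$ for which $\Delta=\det(v_{\alpha_1},\dots,v_{\alpha_m})$ has the largest possible norm, and this norm is positive.

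Shrink again, to a strictly smaller polydisc $B=B(p,\rho)$ at whose centre the determinants $\Delta$ of all clusters attain their norms. By Cramer's rule and Proposition \ref{analysis}(a),
\[
v_\alpha=\sum_{r=1}^mc_{r\alpha}v_{\alpha_r}
\]
with $c_{r\alpha}$ analytic on $B$. The norms of the $c_{r\alpha}$ are at most one and tend to zero with $\alpha$, and $\|c_{r\alpha}-c_{r\alpha}(p)\|_B\le\varepsilon$ for a fixed $\varepsilon<1$. Define
\[
D_{C,r}=\sum_\alpha\overline{c_{r\alpha}(p)}\,\frac{\partial^\alpha}{\alpha!}\qquad(1\le r\le m).
\]
These sums are finite. They are linearly independent, because $(c_{r\alpha_t})_{r,t}$ is the identity matrix.

\medskip\noindent{\em The linear model.} Let $L_C=(\partial x_C/\partial y_I)(p)$. Since $I$ is a block, the coefficient of $(y-p)^\beta$ in $x_C$ has norm at most $\rho^{1-|\beta|}$ for $\beta\ne0$, and the linear coefficients in the variables $y_J$ have norm less than one. So for $\rho_1>1$ close enough to $1$,
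\begin{equation}
\label{linear}
\|x_C(y)-x_C(p)-L_C(y_I-p_I)\|_{B(p,\rho_1)}<1.
\end{equation}
For $i\in C$ the derivatives of $x_i-x_C$ have norm less than one. Hence row $\tau(i)$ of $\overline{L_C}$ is the $i$th coordinate form on $\kappa^I$. Thus the dual of $\kappa^I$ has a basis made up of $|C|$ forms factoring through $\overline{L_C}$ for each cluster $C$.

We alter this basis one cluster at a time. The forms belonging to the other clusters cut out a subspace of dimension $|C|$ on which $\overline{L_C}$ is injective. Apply Proposition \ref{jets} to its image and the operators $D_{C,r}$. This gives a polynomial $P_C$, and we replace the forms belonging to $C$ by the differentials at $0$ of the $(D_{C,r}P_C)\circ\overline{L_C}$. In the end the $|I|$ polynomials
\begin{equation}
\label{model}
(D_{C,r}P_C)(\overline{L_C}u),\qquad u\in\kappa^I,
\end{equation}
vanish at $0$ and have independent differentials there.

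\medskip\noindent{\em Realising the model.} Let $\mathbf 1=(1,\dots,1)\in K^I$, $a_C=x_C(p)$ and $b_C=L_C\mathbf1$. Then $\|b_C\|=1$, because $b_C$ is integral and one of its coordinates is $1$. By (\ref{linear}), the distances between the points $a_C+sb_C$, for $\|s\|\le\rho_1$, are the distances between the clusters. Apply Corollary \ref{universal} with $\ell$ exceeding the orders of all $D_{C,r}$. We get $s$ with $\|s\|\le\rho_1$, an element $c\ne0$ and sequences $z_C$, such that $\|z_C-a_C-sb_C\|<1$ and $\overline{F_{z_C}}$ agrees with $cP_C$ up to degree $\ell$.

Write $y_I=p_I+s\mathbf1+u$, where $\|u\|\le\theta<1$ and $y_J\in B(p_J,\rho_1)$. After increasing $\varepsilon<1$, independently of $\theta$, we have
\[
x_C-z_C=L_Cu+e_C(u,y_J),\qquad\|e_C\|\le\varepsilon.
\]
Taylor's formula at $x_C-z_C$ gives
\begin{equation}
\label{change}
\bigl(F_{z_C}(x_i-z_C)\bigr)_{i\in C}=\sum_rG_{C,r}\,v_{\alpha_r},
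\qquad
G_{C,r}=\sum_\alpha c_{r\alpha}\,\frac{\partial^\alpha F_{z_C}}{\alpha!}(L_Cu+e_C).
\end{equation}
Replacing $c_{r\alpha}$ by $c_{r\alpha}(p)$ and $e_C$ by $0$ changes $G_{C,r}$ by at most $\varepsilon$. The result is a series in $u$ over $\OO$, whose reduction agrees up to degree one with $c$ times (\ref{model}). Increase $\varepsilon<1$ once more to bound the constant terms. Then the map $G=(G_{C,r})$ has the form
\[
G=Mu+R(u,y_J),\qquad M\in\GL_{|I|}(\OO),\qquad\|R\|\le\max(\varepsilon,\theta^2).
\]
Choose $\theta\in(\varepsilon,1)$. By Proposition \ref{analysis}(b), $G$ vanishes on the graph of an analytic map $u=\psi(y_J)$ defined on all of $B(p_J,\rho_1)$, and $\partial G/\partial u$ is invertible. The $v_{\alpha_r}$ form a basis at every point. So by (\ref{change}), the $|I|$ functions $F_{z_C}(x_i-z_C)$ vanish on this graph and have independent differentials along it.

The maps $x_j$ with $j\in J$, restricted to the graph, form a smaller system on $B(p_J,\rho_1)$. By induction it has a regular solution. At the corresponding point of $B$, the differentials indexed by $I$ cut out the tangent space of the graph, and those indexed by $J$ are independent on that space. So this point is a regular solution of the original system.
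\end{proof}

We now return to the complex numbers. Note that the set of probability one in the following theorem does not depend on the variety.

\begin{theorem}
\label{ec}
Almost surely, for every $n$ and every free and broad variety $V\subseteq(\C^k)^n$, the set $V\cap H_F^n$ is Zariski dense in $V$.
\end{theorem}

\begin{proof}
Let $g$ be a polynomial that is not identically zero on $V$. The theorem of \cite{rado} says that finite subsets $S_1,\dots,S_n$ of a matroid have an independent transversal if every union of $r$ of them has rank at least $r$. By broadness it applies to the sets of coordinates of the $x_i$ in $\C(V)$. So there is $\tau$ for which the functions $y_i=x_{i,\tau(i)}$ are algebraically independent. Complete them with further coordinates to a transcendence basis $y_1,\dots,y_d$.

For $i\ne j$ choose a coordinate $g_{ij}$ of $x_i-x_j$ that is nonzero on $V$. There is a nonzero polynomial $h(y)$ such that, over $\{h\ne0\}$, the map $V\to\C^d$ is a finite unramified covering on which $g$ and the $g_{ij}$ have no zeros. The coordinates of $V$ and the functions $1/g_{ij}$ are then integral over $\C[y,1/h]$.

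Choose $b\in\C^d$ at which the top homogeneous part of $h$ is nonzero. For some $\varepsilon>0$ and all large $N$, we have $|h|\ge\varepsilon$ on the complex polydisc of radius $\varepsilon N$ about $Nb$. Choose a holomorphic section of the covering over this polydisc. The coordinates and the $1/g_{ij}$ are bounded on it by a fixed power of $N$. Set $y_j=Nb_j$ for $j>n$, and call the resulting maps $x_{i,N}(y_1,\dots,y_n)$. Since $\|(\varepsilon N)\|=e>2$, Proposition \ref{analysis}(c) turns them into a system on a polydisc of radius $2$. The bounds on $1/g_{ij}$ ensure that its points are distinct.

By Proposition \ref{solve} there is a regular solution $y=(y_N)$, with sequences $z_i$. Consider the holomorphic maps
\[
\Phi_N=\bigl(F_{z_{i,N}}(x_{i,N}-z_{i,N})\bigr)_{i\le n}.
\]
By Proposition \ref{analysis}(c), the sequence $\Phi_N(y_N)$ has norm zero, while $\det\Phi_N'(y_N)$ has positive norm. Together with Proposition \ref{growth} and Cauchy's estimates, this gives $C\ge1$ with the following property. For most $N$, the inverse of $\Phi_N'(y_N)$ has operator norm at most $N^C$, and so does the second derivative of $\Phi_N$ on the ball of radius $N^{-C}$ about $y_N$. For most $N$ we also have $|\Phi_N(y_N)|\le N^{-5C}$.

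For such large $N$, the map $v\mapsto v-\Phi_N'(y_N)^{-1}\Phi_N(v)$ is a contraction of the closed ball of radius $N^{-3C}$ about $y_N$. Its fixed point gives a point of $V\cap H_F^n$ at which $g\ne0$.
\end{proof}

\section{The Categoricity Theorem}
\label{categoricity}

It remains to check that our axioms define a quasiminimal pregeometry class. The argument follows the established pattern of \cite{zilberps} and \cite{bk}; see also \cite{chkp} and \cite{dmitrieva}.

\begin{proposition}
\label{extension}
Let $(E,H)$ and $(E',H')$ satisfy (S) and (EC), and let $g:A\to A'$ be an isomorphism of strong subfields. Suppose that either $H(A)$ is finite, or there is a closed $G\subseteq A$ such that $G'=g(G)$ is closed and $H(A)\setminus H(G)$ is finite. If $\delta(B/A)=0$, then $g$ extends to an isomorphism of $B$ onto a strong subfield of $E'$.
\end{proposition}

\begin{proof}
By induction on $\td(B/A)$, we may assume that $B\ne A$ and that no field strictly between them has predimension zero over $A$. Let $x=(x_1,\dots,x_n)$ list $H(B)\setminus H(A)$, and let $V$ be its locus over $A$. As $A$ is strong, $V$ is free, broad and of dimension $n$, and $B=\overline{A(x)}$. By minimality, $\dim x_I(V)>|I|$ for every nonempty proper $I$. Let $V'=g(V)$.

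We first find $x'\in V'^\circ\cap H'^n$ with no $x'_i$ in $H'(A')$. If $H(A)$ is finite, (EC) gives this at once, because no $x_i$ is constant on $V$. In the other case, the $G$-points of $V$ are not Zariski dense. For otherwise $V$ would be defined over $G$, and $x$ would lie in $\cl(G)=G$. So (EC) gives $x'\in V'^\circ\cap H'^n$ which is not a $G'$-point and has no component in $H'(A')\setminus H'(G')$. The set $I=\{i:x'_i\in H'(A')\}$ is then proper. If it were nonempty, we would have
\[
\td(x'/A')\le n-\dim x_I(V')<n-|I|.
\]
This contradicts the strongness of $A'$, since $x'$ contains $n-|I|$ new points of $H'$.

Strongness now gives $\td(x'/A')=n$. So $g$ extends to a field isomorphism $B\to B'=\overline{A'(x')}$ taking $x$ to $x'$. It also shows that $B'$ has no further points of $H'$. Thus the isomorphism respects $H$, and $B'$ is strong because $\delta(B'/A')=0$.
\end{proof}

Let $\mathcal C_k$ be the class of all $(E,H)$ that satisfy (S) and (EC) and in which finite sets have countable closures. We add to the language a predicate $R_W(a)$ for every $\Q$-irreducible variety $W$ in variables $(a,x_1,\dots,x_n)$. It says that $H(\hull a)$ can be listed without repetition as $x_1,\dots,x_n$ so that $(a,x)$ has locus $W$ over $\Q$. The language is countable, and the isomorphisms are unchanged. By Proposition \ref{predim}(a), every isomorphism of strong subfields is a partial embedding. Conversely, a partial embedding with finite domain extends to an isomorphism of hulls.

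\begin{proposition}
\label{class}
The class $\mathcal C_k$ is a quasiminimal pregeometry class.
\end{proposition}

\begin{proof}
Axiom (Q1) holds because $\hull\emptyset=\overline\Q$ has no points of $H$. Axiom (Q3) follows from Proposition \ref{predim}(c).

For (Q2), the predicates $R_W$ determine dimensions, so partial embeddings preserve closure. Hulls and closures inside a closed set $G\subseteq E$ agree with those in $E$, and it remains to check (EC) in $G$. Let $V$ be free, broad, of dimension $n$ and defined over $G$. Take $x\in V^\circ\cap H^n$ in $E$ and put $I=\{i:x_i\in G^k\}$. Then $\td(x/G)\le n-|I|$, and $x$ contains $n-|I|$ new points of $H$. So $x$ lies in $\cl(G)=G$. Such points $x$ are Zariski dense in $V$.

For (Q4), let $g:G\to G'$ together with $a\mapsto a'$ be a partial embedding. Put $A=\hull{Ga}$ and $A'=\hull{G'a'}$. By Propositions \ref{predim}(b) and \ref{extension}, it is enough to extend this map to an isomorphism $A\to A'$. We know this if $G$ is empty, so let $G$ be closed, and let $x$ list the finite set $H(A)\setminus H(G)$.

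For all sufficiently large finite $c\subseteq G$, the tuple $x$ lies in $\hull{ca}$ and $\dim(a'/g(c))=\dim(a'/G')$. The latter implies
\[
\cl(g(c)a')\cap G'=\cl(g(c)).
\]
Choose an isomorphism $h_c:\hull{ca}\to\hull{g(c)a'}$ that agrees with the given map on $ca$. Each $x_i$ has a coordinate outside $\cl(c)$, and $h_c$ preserves closure. So each $h_c(x_i)$ lies in the finite set $H'(A')\setminus H'(G')$. Hence a single tuple $x'$ equals $h_c(x)$ for cofinally many $c$. This gives a field isomorphism $G(a,x)\to G'(a',x')$ extending the given map.

By symmetry the two finite sets have the same size, so $x'$ lists all of $H'(A')\setminus H'(G')$. Any extension to the algebraic closures is therefore an isomorphism $A\to A'$.
\end{proof}

\begin{theorem}
\label{main}
For every $k\ge1$, the structure $(\C,+,\cdot,H_F)$ is almost surely the unique member of $\mathcal C_k$ of cardinality $2^{\aleph_0}$. Thus there is a set of entire functions of probability one such that, for all $F,F'$ in it,
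\begin{itemize}
\item some field automorphism of $\C$ takes $H_F$ to $H_{F'}$;
\item every subset of $\C$ definable with parameters in $(\C,+,\cdot,H_F)$, even in $\mathcal L_{\omega_1,\omega}$, is countable or cocountable;
\item exactly $2^{2^{\aleph_0}}$ field automorphisms of $\C$ preserve $H_F$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{schanuel} and Theorem \ref{ec} give (S) and (EC). We check that $\cl(A)$ is countable when $A$ is strong and of finite transcendence degree. By Proposition \ref{predim}(b), each of its elements is algebraic over $A(x)$ for some tuple $x$ of $n$ distinct points of $H_F\setminus A^k$ whose locus $V$ over $A$ has dimension $n$. There are countably many $V$, so it suffices to show that $x$ is isolated in $V\cap H_F^n$.

If it is not, this analytic set contains a nonconstant holomorphic disc through $x$. Since $H_F(A)$ is finite, points of the disc near $x$ still consist of $n$ distinct points outside $A^k$. By strongness they are all generic in $V$ over $A$. But a coordinate that is nonconstant on the disc takes an algebraic value at one of them. That coordinate is then constant on $V$, a contradiction.

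So the structure lies in $\mathcal C_k$, and its bases have cardinality $2^{\aleph_0}$. All the assertions follow from Proposition \ref{class} and Theorem \ref{cat}, the last one by permuting a basis.
\end{proof}

Unlike the exponential field, this structure is also tame in the first-order sense.

\begin{corollary}
The almost sure first-order theory of $(\C,+,\cdot,H_F)$ is $\omega$-stable.
\end{corollary}

\begin{proof}
Irreducibility and dimension are definable in families of varieties. So (S) and (EC) are first-order schemes, and they hold in every elementary extension $(E,H)$. Strongness of a given subfield of finite transcendence degree is also such a scheme, with parameters. Hence dimensions of finite subsets of $\C$ do not change, and $E$ has infinite dimension.

By Propositions \ref{predim}(c) and \ref{extension}, the isomorphisms between strong subfields of $E$ of finite transcendence degree form a back-and-forth system. So every isomorphism between strong subfields is elementary. Every countable set lies in a countable strong subfield $A$. By Proposition \ref{predim}(a), there are only countably many isomorphism types of pairs $(\hull{Ay},y)$ over $A$, and therefore only countably many types over $A$.
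\end{proof}

\section{Concluding Remarks}

The proof of closedness uses only the growth bound of Proposition \ref{growth} and the recurrence property of Corollary \ref{universal}. The graph of the exponential function has no comparable recurrence: it is confined to the real hypersurface $\log|w|=\operatorname{Re}z$. So the method does not decide Zilber's conjecture. A similar restriction on the size of the values prevents us from treating the function $F$ itself in place of its zero set. We leave open whether $(\C,+,\cdot,F)$ is almost surely quasiminimal, and likewise for the random exponential series $\sum\xi_nz^n/n!$.

\end{document}
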